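\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{When do sprays cover the space? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E50, 51N20}
\keywords{Continuum hypothesis, sprays}

\begin{document}

\begin{abstract}
Andretta and Izmestiev proved that $2^{\aleph_0}\le\aleph_n$ exactly when $\R^d$ is a union of $(n+1)(d-1)+1$ sprays with centers in general position in a hyperplane. We give a short, self-contained proof of both implications. It applies to every finite set of centers in a hyperplane.
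\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^d$ is a spray with center $c$ if it has only finitely many points on each sphere about $c$. Schmerl defined sprays in the plane~\cite{Sch03}. De la Vega showed that three sprays with collinear centers cover the plane precisely when the continuum hypothesis $\CH$ holds~\cite{Veg09}, and Schmerl extended this to $n+2$ sprays and the inequality $2^{\aleph_0}\le\aleph_n$~\cite{Sch10}. Andretta and Izmestiev~\cite{AI} found the right number in every dimension: for centers in general position in a hyperplane of $\R^d$, it is $(n+1)(d-1)+1$.

We reprove their theorem, with the optimality of this number (Theorem~\ref{th:main}). It comes from the following criterion (Theorem~\ref{th:criterion}). Let $C$ be a non-empty finite subset of a hyperplane $H$, and let $m$ be the least number of proper affine subspaces of $H$ that cover $C$. Then sprays centered at the points of $C$ can cover $\R^d$ if and only if $2^{\aleph_0}<\aleph_{m-1}$.

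The main work in~\cite{AI} is to derive the bound on the continuum from a covering. After turning spheres into hyperplanes, the authors construct a set no translate of which is covered. This takes a lemma on difference sets, a change of basis, a long argument for $2(d-1)$ sprays, and then an induction. We replace all of this by one counting argument (Proposition~\ref{pr:no}). The sprays are merged in groups of $d-1$, and each group becomes a set that is finite on all \emph{lines} of one direction. A point outside all the groups is then found by moving once in each direction. For the opposite implication, \cite{AI} quotes a theorem of Erd\H{o}s, Jackson, and Mauldin~\cite{EJM94}, after a study of intersections of spheres. Here it is proved directly, using Cramer's rule and a chain of subfields of $\R$.

The ingredients are classical. The change of variables is the usual lifting to a paraboloid, and agrees up to an affine map with the one in~\cite{AI}, which generalizes that of~\cite{Sch10}. The sources of the combinatorial arguments, among which~\cite{Sch18} is the closest, are given at the start of Section~\ref{sec:linear}. Our contribution is the short route through them, and no result from these papers is assumed. Comparisons with~\cite{AI}, and the numbering of its statements, refer to the arXiv version of June 2024.

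Section~\ref{sec:notation} fixes the terminology. Section~\ref{sec:lift} makes the problem linear, and Section~\ref{sec:linear} solves the linear problem. Section~\ref{sec:main} deduces the theorem. It ends with some by-products, which the main proof does not use.

\section{Notation}\label{sec:notation}

We work in $\ZFC$, and $d\ge2$ throughout. A single point counts as a sphere of radius $0$. As in~\cite{AI}, a subset of $\R^d$ is \textbf{well-placed} if it lies in a hyperplane and any $d$ or fewer of its points are affinely independent. The points $(k,k^2,\dots,k^{d-1},0)$, $k\in\mathbb N$, form an infinite well-placed set.

For a non-zero $u\in\R^d$ and $r\in\R$, let
\[
P(u,r)=\{p\in\R^d \mid u\cdot p=r\}.
\]
A set $A\subseteq\R^d$ is \textbf{$u$-sparse} if $A\cap P(u,r)$ is finite for every $r$. A set of vectors, possibly empty, is \textbf{thin} if it does not span $\R^d$.

\section{From spheres to hyperplanes}\label{sec:lift}

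Let $H$ be a hyperplane of $\R^d$. After an isometry, $H=\R^{d-1}\times\{0\}$. For $x\in\R^d$ and $c\in H$ put
\[
\Phi(x)=(x_1,\dots,x_{d-1},\|x\|^2),\qquad u_c=(-2c_1,\dots,-2c_{d-1},1),
\]
so that
\begin{equation}\label{eq:lift}
\|x-c\|^2=u_c\cdot\Phi(x)+\|c\|^2 .
\end{equation}
The map $\Phi$ is injective on each of the two closed half-spaces bounded by $H$. Its range $D=\{p\mid p_d\ge p_1^2+\dots+p_{d-1}^2\}$ has non-empty interior.

\begin{lemma}\label{lem:lift}
Let $C\subseteq H$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\R^d$ can be covered by sprays $X_c$ with center $c$ $(c\in C)$ if and only if $D$ can be covered by $u_c$-sparse sets $A_c$ $(c\in C)$.
\item $C$ lies in a proper affine subspace of $H$ if and only if $\{u_c\mid c\in C\}$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:lift}, the non-empty sets of the form $\Phi^{-1}[P(u_c,r)]$ are exactly the spheres about $c$. As $\Phi$ is at most two-to-one, we can take $A_c=\Phi[X_c]$ in one direction and $X_c=\Phi^{-1}[A_c]$ in the other.

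(b) The equation $\sum\lambda_cu_c=0$ says that $\sum\lambda_cc=0$ and $\sum\lambda_c=0$. So $d$ points of $H$ are affinely independent exactly when their vectors $u_c$ are linearly independent.
\end{proof}

\section{Sets with finite hyperplane sections}\label{sec:linear}

The count in Proposition~\ref{pr:no} is the one used by Sierpi\'nski~\cite{Sie51} and Kuratowski~\cite{Kur51} for lines parallel to the axes; Davies~\cite{Dav63} treated other directions. Schmerl merges colors in the same way, for abstract cubes, in~\cite[Lemmas 3.6 and 3.7]{Sch18}. A vector orthogonal to $d-1$ given ones also drives the inductive step of~\cite[Theorem 4.10]{AI}.

The coverings given by Proposition~\ref{pr:yes} are known from~\cite{EJM94} for vectors in general position. For arbitrary vectors they follow from a theorem of Simms~\cite{Sim97}, in the form given in~\cite[Theorem 3.2]{Sch18}, where our number $m$ appears as the \emph{depth}. We follow the plan of Schmerl's proof, a countable case and then a filtration, with subfields in place of elementary substructures.

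In this section $U$ is a set of non-zero vectors of $\R^d$, and $n\ge0$.

\subsection{When there is no covering}

\begin{proposition}\label{pr:no}
Suppose that $U$ is finite and is a union of $n+1$ thin sets, and that $2^{\aleph_0}\ge\aleph_n$. If $A_u$ is $u$-sparse for each $u\in U$, then $\bigcup_{u\in U}A_u$ has empty interior.
\end{proposition}

\begin{proof}
Write $U=U_0\cup\dots\cup U_n$ with each $U_j$ thin. Pick $v_j\ne0$ orthogonal to $U_j$, and let $B_j=\bigcup_{u\in U_j}A_u$. For $u\in U_j$, every line parallel to $v_j$ lies in some $P(u,r)$. Hence every such line meets $B_j$ in a finite set.

Given $q\in\R^d$ and $\varepsilon>0$, take sets $T_j\subseteq(0,\varepsilon)$ with $|T_j|=\aleph_j$, and let
\[
f(t_0,\dots,t_n)=q+t_0v_0+\dots+t_nv_n .
\]
Choose $t_n,t_{n-1},\dots,t_0$, in this order, so that $t_j\in T_j$ and
\[
f(s_0,\dots,s_{j-1},t_j,\dots,t_n)\notin B_j\quad\text{for all }(s_0,\dots,s_{j-1})\in T_0\times\dots\times T_{j-1}.
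\]
This is possible because each tuple $(s_0,\dots,s_{j-1})$ forbids finitely many values of $t_j$, and there are fewer than $\aleph_j$ tuples (only the empty one if $j=0$). Taking $s_i=t_i$, we see that $f(t_0,\dots,t_n)$ lies in no $B_j$. As $\varepsilon$ was arbitrary, there are uncovered points arbitrarily close to $q$.
\end{proof}

\subsection{When there is a covering}

For $p\in\R^d$ and $R\subseteq\R$ let
\[
U(p,R)=\{u\in U\mid u\cdot p\in R\}.
\]

\begin{lemma}\label{lem:split}
Let $U$ be finite or countable. Every uncountable $R\subseteq\R$ can be partitioned into sets $R_\alpha$ of smaller cardinality so that, for each $p\in\R^d$, the set $U(p,R)\setminus U(p,R_\alpha)$ is thin for some $\alpha$.
\end{lemma}

\begin{proof}
Let $\kappa=|R|$ and $R=\{r_\alpha\mid\alpha<\kappa\}$. Let $K_\alpha$ be the subfield of $\R$ generated by the coordinates of the vectors in $U$ and the numbers $r_\beta$ with $\beta\le\alpha$. Then $|K_\alpha|<\kappa$. Put $K_{<\alpha}=\bigcup_{\beta<\alpha}K_\beta$ and $R_\alpha=(R\cap K_\alpha)\setminus K_{<\alpha}$. These sets, some perhaps empty, partition $R$.

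Fix $p$. For every $\alpha\le\kappa$,
\begin{equation}\label{eq:cramer}
\text{if $U(p,K_{<\alpha})$ spans $\R^d$, then $p\in (K_\beta)^d$ for some $\beta<\alpha$.}
\end{equation}
Indeed, $d$ independent vectors of $U$ then have their products with $p$ in a single $K_\beta$, and Cramer's rule applies.

If $U(p,R)$ is thin, any $\alpha$ will do. Otherwise, since $R\subseteq K_{<\kappa}$, by~\eqref{eq:cramer} there is a least $\alpha$ with $p\in(K_\alpha)^d$. Then $u\cdot p\in K_\alpha$ for all $u\in U$, so
\[
U(p,R)\setminus U(p,R_\alpha)\subseteq U(p,K_{<\alpha}).
\]
The right-hand side is thin, by~\eqref{eq:cramer} and the minimality of $\alpha$.
\end{proof}

\begin{proposition}\label{pr:yes}
Let $U$ be finite, and let $R\subseteq\R$ with $|R|\le\aleph_n$. There are finite sets $F(u,r)\subseteq P(u,r)$, for $u\in U$ and $r\in R$, which together contain every point $p$ such that $U(p,R)$ is not a union of $n+1$ thin sets.
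\end{proposition}

\begin{proof}
We use induction on $n$. Suppose first that $R$ is countable, as it is when $n=0$. List it without repetition as $r_0,r_1,\dots$ and put
\[
F(u,r_k)=\{p\in P(u,r_k)\mid U(p,\{r_0,\dots,r_k\})\text{ spans }\R^d\}.
\]
This set is finite, since each of its points is determined by $d$ independent vectors from $U$ and $d$ values from $\{r_0,\dots,r_k\}$. If $U(p,R)$ is not thin, take the largest $k$ such that $u\cdot p=r_k$ for some $u\in U$. Then $p\in F(u,r_k)$.

Now let $R$ be uncountable, so that $n\ge1$, and partition it as in Lemma~\ref{lem:split}. Each $R_\alpha$ has size at most $\aleph_{n-1}$, so the inductive hypothesis provides sets $F(u,r)$ for $r\in R_\alpha$. As the $R_\alpha$ partition $R$, this defines each $F(u,r)$ exactly once. If $U(p,R)$ is not a union of $n+1$ thin sets, then by the lemma some $U(p,R_\alpha)$ is not a union of $n$ thin sets. So $p$ is covered.
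\end{proof}

\section{The main results}\label{sec:main}

For a non-empty finite subset $C$ of a hyperplane $H$, let $m(C)$ be the least number of proper affine subspaces of $H$ that cover $C$.

\begin{theorem}\label{th:criterion}
$\R^d$ can be covered by sprays $X_c$ with center $c$ $(c\in C)$ if and only if $2^{\aleph_0}<\aleph_{m(C)-1}$.
\end{theorem}

\begin{proof}
Let $m=m(C)$ and $U=\{u_c\mid c\in C\}$. By Lemma~\ref{lem:lift}, $U$ is a union of $m$ thin sets and no fewer, and we must decide whether $D$ can be covered by $u$-sparse sets $A_u$ $(u\in U)$.

If $2^{\aleph_0}\ge\aleph_{m-1}$ it cannot, by Proposition~\ref{pr:no} with $n=m-1$. Otherwise $m\ge2$, and Proposition~\ref{pr:yes} applies with $n=m-2$ and $R=\R$. Since $U(p,\R)=U$ for all $p$, the $u$-sparse sets $A_u=\bigcup_{r\in\R}F(u,r)$ cover $\R^d$.
\end{proof}

\begin{theorem}[Andretta--Izmestiev]\label{th:main}
Let $d\ge2$, $n\ge1$, $N=(n+1)(d-1)+1$, and $M=(n+2)(d-1)$. The following are equivalent:
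\begin{enumerate}[label={\upshape(\alph*)}]
\item $2^{\aleph_0}\le\aleph_n$;
\item any $N$ distinct well-placed points are the centers of $N$ sprays covering $\R^d$;
\item $\R^d$ is covered by $N$ sprays with distinct well-placed centers;
\item $\R^d$ is covered by at most $M$ sprays whose centers lie in a hyperplane.
\end{enumerate}
Moreover, if $2^{\aleph_0}\ge\aleph_n$, then fewer than $N$ sprays with centers in a hyperplane cannot cover $\R^d$.
\end{theorem}

\begin{proof}
Any $d-1$ points of a hyperplane $H$ lie in a proper affine subspace of $H$, and no $d$ points of a well-placed subset of $H$ do. Hence
\[
m(C)\le\bigl\lceil |C|/(d-1)\bigr\rceil,\quad\text{with equality if $C$ is well-placed.}
\]
For $N$ well-placed points $m(C)=n+2$, so Theorem~\ref{th:criterion} gives (a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate. Finitely many sprays with the same center can be merged into one. So (d) gives a covering with $m(C)\le n+2$, and (a) follows from Theorem~\ref{th:criterion}. Likewise, a covering with fewer than $N$ sprays has $m(C)\le n+1$, and forces $2^{\aleph_0}<\aleph_n$.
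\end{proof}

The last clause of~\cite[Theorem 5.4]{AI} concerns $M$ sprays, whose centers are all taken to be well-placed in the proof given there and in~\cite[Theorem 5.6]{AI}. That condition follows from (b), by adding empty sprays, and it implies (d). For $n=1$, the final assertion of Theorem~\ref{th:main} shows that $2d-2$ sprays with centers in a hyperplane never cover $\R^d$.

\begin{remark}
Fix an ordinal $\delta$, and allow sprays, sparse sets and the sets $F(u,r)$ to have fewer than $\aleph_\delta$ points on each sphere or hyperplane. Then the criterion becomes $2^{\aleph_0}<\aleph_{\delta+m(C)-1}$, with the same proof and $\aleph_{\delta+j}$ in place of $\aleph_j$.

In Proposition~\ref{pr:no}, fewer than $\aleph_\delta$ values of $t_0$ are forbidden, and at most $\aleph_{\delta+j-1}$ values of $t_j$ for $j>0$. In Proposition~\ref{pr:yes}, the first case becomes $|R|\le\aleph_\delta$. There $R$ is listed in order type $|R|$, so that each set $\{r_\beta\mid\beta\le\alpha\}$, and hence each $F(u,r_\alpha)$, has size less than $\aleph_\delta$. The one new case, $m(C)=1$ and $2^{\aleph_0}<\aleph_\delta$, is trivial.

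Taking $\delta=1$ gives the clauses on $\sigma$-sprays in~\cite[Theorem 5.6]{AI}. The cases $\delta=0,1$ together answer~\cite[Problem 5.7]{AI}, which asks about arbitrary finite sets of centers in a hyperplane.
\end{remark}

\begin{remark}
Conjecture 2.19 of~\cite{AI} states that, for $d\ge3$, any $d+1$ affinely independent points are the centers of sprays covering $\R^d$. Proposition~\ref{pr:no} shows that the choice of points matters. Suppose that sprays $X_0,\dots,X_d$ with centers $0,e_1,\dots,e_d$ cover $\R^d$, where the $e_i$ are the standard basis. Map the open simplex $\{p\in\R^{d-1}\mid p_i>0,\ \sum p_i<1\}$ injectively into the unit sphere by
\[
g(p)=\Bigl(\sqrt{p_1},\dots,\sqrt{p_{d-1}},\sqrt{1-\textstyle\sum p_i}\Bigr).
\]
In $\R^{d-1}$, let $u_i=e_i$ for $i<d$ and $u_d=(1,\dots,1)$. The distance from $g(p)$ to $e_i$ depends only on $u_i\cdot p$, so $g^{-1}[X_i]$ is $u_i$-sparse. The set $g^{-1}[X_0]$ is finite and can be added to $g^{-1}[X_1]$. The $d$ vectors $u_i$ form two thin subsets of $\R^{d-1}$ if $d\ge4$, and three if $d=3$. Hence this covering is impossible for $d\ge4$, and implies $\CH$ for $d=3$. We do not decide whether some other $d+1$ centers work in $\ZFC$.
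\end{remark}

\subsection{Infinitely many sprays}

Lemma~\ref{lem:split} also gives~\cite[Theorem 5.8]{AI}, which is derived there from a theorem of Davies~\cite{Dav74}.

\begin{theorem}
Let $C\subseteq\R^d$ be countably infinite and well-placed. Then $\R^d$ is covered by sets $X_c$ $(c\in C)$ such that $X_c$ has at most one point on each sphere about $c$.
\end{theorem}

\begin{proof}
Let $U$ be an infinite subset of $\{u_c\mid c\in C\}$. Any $d$ of its vectors are independent, so its thin subsets are finite. We show by induction on $|R|$ that, for each $R\subseteq\R$, there are sets $F(u,r)\subseteq P(u,r)$ $(u\in U,\ r\in R)$ of size at most $1$ which together contain every $p$ with $U(p,R)$ infinite.

If $R$ is countable, there are only countably many such points $p_0,p_1,\dots$, since each is determined by $d$ vectors from $U$ and $d$ values from $R$. Choose distinct $w_k\in U(p_k,R)$, let $F(w_k,w_k\cdot p_k)=\{p_k\}$, and leave the other sets empty. If $R$ is uncountable, apply the inductive hypothesis to the pieces given by Lemma~\ref{lem:split}. When $U(p,R)$ is infinite, so is some $U(p,R_\alpha)$.

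For $R=\R$, the sets $\bigcup_rF(u,r)$ cover $\R^d$. Now split $C$ into two infinite parts and do this for each. Pull the two coverings back by $\Phi$, one to each of the closed half-spaces bounded by $H$. As $\Phi$ is injective on each half-space, the resulting sets are as required.
\end{proof}

\end{document}
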